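\documentclass{amsart}
\usepackage{amssymb, amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\disk{\mathbb{D}}
\def\sm{\setminus}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Type of Overlapping Disk Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The contact graph of a locally finite family of disks in the Euclidean or the hyperbolic plane records which of the disks intersect. Mishchenko conjectured that this graph distinguishes the two planes, however the disks overlap, as long as they fill the plane they lie in.

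We prove this whenever the gaps between the disks have bounded combinatorial size (Definition \ref{Def_Filling}), and we show that it can fail otherwise. In fact, the quasi-isometry class of the graph already determines the type. No bound on the vertex degrees or on the overlap is needed, and the result holds for convex bodies of bounded eccentricity in all dimensions $n\geq 2$.
\end{abstract}

\section{Introduction}
\noindent
The type problem asks how to recognize whether a simply connected open surface is conformally the plane $\C$ or the unit disk $\disk$. It has a discrete counterpart. Every triangulation of an open disk is the contact graph of a circle packing that fills either $\C$ or $\disk$, and only one of the two cases can occur. For bounded vertex degree, this dichotomy is due to Beardon and Stephenson \cite{BeardonStephenson}; the general case was settled by Schramm \cite{Schramm} and by He and Schramm \cite{HS93}.

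He and Schramm \cite{HS95} later showed how to read off the type from the graph, by means of the vertex extremal length that goes back to Cannon \cite{Cannon}. If the degrees are bounded, the first case occurs exactly when the simple random walk is recurrent, so the type is then a quasi-isometry invariant \cite{Soardi}. Benjamini and Schramm \cite{BS96,BS13} developed this point of view for graphs that are quasi-isometric to planar graphs and for sphere packings in higher dimensions. For unbounded degrees, Wood \cite{Wood} proved that the type is preserved by suitable refinements of a triangulation.

Less is known when the disks overlap. He \cite{He} extended the theory to patterns with overlap angles at most $\pi/2$; see \cite{GJYZ} for patterns with obtuse angles. Using fixed point indices, Mishchenko \cite{Mishchenko} treated \emph{thin} configurations, in which no three disks have a common point. He proved that such a configuration is determined, together with its type, by a triangulation and the overlap angles. All these results rely on a planar pattern of contacts. Mishchenko conjectured that for the type, neither thinness nor the angles should matter: two locally finite disk configurations that fill $\C$ and $\disk$, respectively, cannot have the same contact graph \cite[Conjecture 12.2]{Mishchenko}. In this generality, the graph may contain arbitrarily large cliques, and vertex extremal length gives the wrong answer (Example \ref{Ex_VEL}).

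Here we settle this question. Our main result (Theorem \ref{Thm_Main}) is a criterion for the type in terms of the contact graph alone. It applies as soon as the disks around any one gap of the configuration are within bounded distance of each other in the graph; in particular, it applies if the disks cover their plane or if all gaps are triangles. Some condition of this kind is necessary: if the gaps are merely required to be bounded sets, then the conjecture fails, even for circle packings (Example \ref{Ex_Necklaces}). We do not address Mishchenko's conjectures on rigidity.

The criterion gives more than was conjectured. The contact graph of a configuration that fills $\disk$ cannot even be embedded coarsely into that of a configuration in $\C$. It follows that the circle packing type of a triangulation is a quasi-isometry invariant, without any assumption on the degrees. We are not aware of an earlier proof of this fact.

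Section \ref{Sec_Configurations} introduces configurations and their gaps. In Section \ref{Sec_Parabolic}, we define parabolicity for graphs of unbounded degree. Section \ref{Sec_Partition} contains a partition theorem for parabolic graphs, which is the main step and involves no geometry. The main result and its corollaries are stated and proved in Section \ref{Sec_Main}.

\section{Configurations and Contact Graphs}
\label{Sec_Configurations}

\subsection{Round Bodies}
Throughout, $n\geq 2$ is a fixed integer and $B_r(x)\subset\R^n$ is the closed ball of radius $r>0$ around $x$.

All graphs are countable and locally finite, but their degrees need not be bounded. The graph distance is denoted by $d$; it is infinite between different components. A \emph{$k$-chain} is a finite sequence of vertices in which consecutive terms have distance at most $k$. A set $S$ of vertices is \emph{$k$-connected} if any two of its elements are joined by a $k$-chain within $S$.

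\begin{definition}[Configuration]
\label{Def_Configuration}
Let $\Omega\subset\R^n$ be a domain. A \emph{configuration in $\Omega$} is a family $(K_v)_{v\in V}$ of compact convex subsets of $\Omega$, called \emph{bodies}, with the following properties:
\begin{enumerate}
\item there are $\kappa\geq 1$, points $z_v$ and radii $r_v>0$ such that
\[
B_{r_v}(z_v)\subset K_v\subset B_{\kappa r_v}(z_v)\qquad\text{for all }v\in V\;;
\]
\item every compact subset of $\Omega$ meets $K_v$ for only finitely many $v$.
\end{enumerate}
The \emph{contact graph} has vertex set $V$, and two distinct vertices $u,v$ are adjacent if $K_u\cap K_v\neq\emptyset$.
\end{definition}

By (2), the contact graph is locally finite and the union of the bodies is closed in $\Omega$. The bodies may overlap in any way, and one may contain another. A \emph{disk configuration} is a configuration with $n=2$ and $\kappa=1$. Since hyperbolic disks in $\disk$ are Euclidean disks, this includes locally finite families of disks in the hyperbolic plane.

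\begin{remark}
Without condition (1), the contact graph says nothing about the type. The map $(x,y)\mapsto(\arctan x,\arctan y)$ turns the tiling of $\R^2$ by unit squares into a tiling of a bounded domain by rectangles.
\end{remark}

\subsection{Interstices}
The components of $\Omega\sm\bigcup_v K_v$ are called the \emph{interstices} of the configuration.

\begin{definition}[Filling]
\label{Def_Filling}
A configuration \emph{fills} $\Omega$ if every interstice is relatively compact in $\Omega$ and there is an integer $k\geq 1$ with the following property: whenever $K_u$ and $K_v$ meet the closure of the same interstice, we have $d(u,v)\leq k$.
\end{definition}

If the bodies cover $\Omega$, or if all interstices are triangles between three pairwise intersecting disks, we can take $k=1$. In general, we do not bound the number of bodies around an interstice, only their distances in the graph.

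\begin{lemma}[Chains Along Paths]
\label{Lem_Chains}
Suppose that a configuration fills $\Omega$ with constant $k$, and let $\gamma:[0,1]\to\Omega$ be a path from a point of $K_u$ to a point of $K_v$. Then $u$ and $v$ are joined by a $k$-chain of vertices whose bodies meet $\gamma$. In particular, the contact graph is connected.
\end{lemma}
\begin{proof}
Let $W$ be the finite set of vertices whose bodies meet $\gamma$, and let $U$ consist of those that are joined to $u$ by a $k$-chain within $W$. Suppose that $v\notin U$. The sets
\[
T_0=\gamma^{-1}\Big(\bigcup_{w\in U}K_w\Big)\qquad\text{and}\qquad T_1=\gamma^{-1}\Big(\bigcup_{w\in W\sm U}K_w\Big)
\]
are closed, with $0\in T_0$ and $1\in T_1$. They are disjoint, because intersecting bodies have distance at most $1$. Put $t_0=\max T_0$ and $t_1=\min(T_1\cap[t_0,1])$. Then $t_0<t_1$, and $\gamma((t_0,t_1))$ lies in a single interstice. The closure of this interstice contains $\gamma(t_0)$ and $\gamma(t_1)$. Hence some vertex of $U$ is within distance $k$ of some vertex of $W\sm U$, contrary to the definition of $U$.
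\end{proof}

The constant $k$ cannot be omitted from Definition \ref{Def_Filling}.

\begin{example}[Large Interstices]
\label{Ex_Necklaces}
For $j\geq 1$, let $m_j=2^{j+4}$, and let either $R_j=j$ for all $j$, or $R_j=1-2^{-j}$ for all $j$. The $j$-th \emph{necklace} consists of the $m_j$ disks with centers $R_je^{2\pi i\ell/m_j}$ and radius $a_j=R_j\sin(\pi/m_j)$. Its contact graph is a cycle. Since $a_j<2^{-j-2}R_j$, the annuli $\{R_j-a_j\leq|z|\leq R_j+a_j\}$ are disjoint in both cases. For each $j$, add the disk that has the real interval $[R_j+a_j,\,R_{j+1}-a_{j+1}]$ as a diameter. It touches exactly two other disks, namely those centered at $R_j$ and $R_{j+1}$.

We obtain two circle packings with the same connected contact graph. The first is a configuration in $\C$ and the second is a configuration in $\disk$. In both cases, every interstice is surrounded by a necklace and is therefore relatively compact.
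\end{example}

\section{Parabolic Graphs}
\label{Sec_Parabolic}

\subsection{Energy on Separated Sets}
Following \cite{HS95}, a graph is \emph{VEL-parabolic} if there is a square summable weight $\rho\geq 0$ on its vertices whose sum diverges along every infinite simple path. This notion does not detect the type of overlapping disks.

\begin{example}[Failure of Vertex Extremal Length]
\label{Ex_VEL}
The disks of radius $9/10$ around the points of $\Z^2$ cover the plane. For each $m\geq 1$, replace the disk around $(m,0)$ by $m^4$ distinct, very slightly translated copies. The result is a disk configuration that covers $\C$. Given a square summable weight $\rho$, one of the copies near $(m,0)$ has weight at most $\|\rho\|_2/m^2$. Choosing one such copy for each $m$, we get an infinite simple path of finite weight. Hence the contact graph is not VEL-parabolic.
\end{example}

We therefore use an energy in which a crowd of nearby edges counts only once. Energies defined as suprema over packings were used by Pansu \cite{Pansu} to study parabolicity on a large scale, and the following definition is a variant of his for graphs.

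For a function $f$ on the vertices and an edge $e=uv$, write $|\nabla f(e)|=|f(u)-f(v)|$. The distance between two edges is the least distance between an endpoint of one and an endpoint of the other. A set of edges is \emph{$a$-separated} if any two distinct members have distance greater than $a$.

\begin{definition}[Parabolic Graph]
\label{Def_Parabolic}
For an integer $a\geq 1$, put
\[
E_a(f)=\sup_M\;\sum_{e\in M}|\nabla f(e)|^n\;,
\]
where $M$ ranges over the $a$-separated sets of edges. A function $f:V\to[0,\infty)$ is \emph{proper} if $\{v:f(v)\leq t\}$ is finite for every $t$. A graph is \emph{$n$-parabolic} if $E_a(f)<\infty$ for some $a\geq 1$ and some proper function $f$.
\end{definition}

\begin{remark}
If the degrees are bounded, then the edges can be divided into finitely many $a$-separated sets. In this case, $E_a(f)$ is finite if and only if $\sum_e|\nabla f(e)|^n$ is, and we recover the usual notion from nonlinear potential theory.
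\end{remark}

\subsection{Coarse Embeddings}
Unlike vertex extremal length, Definition \ref{Def_Parabolic} depends only on the large scale geometry of the graph.

\begin{definition}[Coarse Embedding]
A map $\Phi$ from the vertices of a graph $G'$ to the vertices of a graph $G$ is a \emph{coarse embedding} if
\begin{enumerate}
\item there is an $L\geq 1$ such that $d(\Phi(u),\Phi(v))\leq L$ whenever $u$ and $v$ are adjacent;
\item for every $a\geq 0$ there is a $b\geq 1$ such that $d(u,v)>b$ implies $d(\Phi(u),\Phi(v))>a$.
\end{enumerate}
\end{definition}

Isomorphisms and quasi-isometries are coarse embeddings.

\begin{lemma}[Coarse Invariance]
\label{Lem_Coarse}
If $\Phi:G'\to G$ is a coarse embedding and $G$ is $n$-parabolic, then so is $G'$.
\end{lemma}
\begin{proof}
Let $f$ be a proper function on $G$ with $E_a(f)<\infty$, and put $f'=f\circ\Phi$. The fibers of $\Phi$ have bounded diameter, so they are finite and $f'$ is proper.

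Choose an integer $b$ such that $d(u,v)>b$ implies $d(\Phi(u),\Phi(v))>a+2L$. Let $M'$ be a $b$-separated set of edges of $G'$, and let $e'=uv\in M'$ satisfy $|\nabla f'(e')|>0$. A shortest path from $\Phi(u)$ to $\Phi(v)$ contains an edge $e$ with $|\nabla f(e)|\geq|\nabla f'(e')|/L$, and both endpoints of $e$ are within distance $L$ of $\Phi(u)$. The edges $e$ obtained from different $e'$ have distance greater than $a$. Hence $E_b(f')\leq L^nE_a(f)$.
\end{proof}

\section{A Partition Theorem}
\label{Sec_Partition}
In a length--area argument, one combines two families of numbers, weights and sizes, by H\"older's inequality. In a parabolic graph, the natural weights $|\nabla f|$ are $n$-th power summable only over separated sets, so this cannot be done vertex by vertex. We show that it can be done after the vertices have been grouped suitably. The proof starts from a weighted Voronoi decomposition, a device that is familiar from graph algorithms \cite{MPX}.

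\begin{theorem}[Partition Theorem]
\label{Thm_Partition}
Let $H$ be an infinite, connected, $n$-parabolic graph and let $k\geq 1$. Let $s$ be a positive function on the vertices with $\sum_u s(u)^n<\infty$. Then there are a partition $\mathcal P$ of the vertex set and numbers $w_P,R_P>0$ for $P\in\mathcal P$ with the following properties:
\begin{enumerate}
\item any two vertices of $P$ are joined by a path in $H$ along which the sum of $s$, including the endpoints, is at most $R_P$;
\item $\sum_{P\in\mathcal P}w_PR_P^{\,n-1}<\infty$;
\item if $S$ is an infinite $k$-connected set of vertices, then $\sum_{P\cap S\neq\emptyset}w_P=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be a proper function with $E_a(f)<\infty$. It is not constant, because $H$ is infinite.

We first bound $|\nabla f|$ by a slowly varying function. For each $\eps>0$, only finitely many edges satisfy $|\nabla f(e)|\geq\eps$: by local finiteness, any infinite set of edges has an infinite $a$-separated subset. Hence we can list the edges with $|\nabla f(e)|>0$ in non-increasing order of $|\nabla f|$. Going through this list, we select an edge if it has distance greater than $a$ from all edges selected before. Let $e_1,e_2,\ldots$ be the finite or infinite sequence of selected edges. Let $c_j$ be an endpoint of $e_j$, and put $w_j=|\nabla f(e_j)|$. Then
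\begin{equation}
\label{Eq_Weights}
\sum_j w_j^n\leq E_a(f)<\infty\;.
\end{equation}
For a vertex $u$, define
\[
\rho(u)=\max_j\; w_j\,2^{-d(u,c_j)}\;.
\]
The maximum exists, because the terms are positive and, if there are infinitely many, tend to $0$. We have $\rho(u')\leq 2\rho(u)$ for adjacent vertices $u,u'$. Every listed edge $e$ is within distance $a$ of some $e_j$ with $w_j\geq|\nabla f(e)|$, and then both endpoints of $e$ are within distance $a+2$ of $c_j$. With $A=2^{a+2}$, it follows that
\begin{equation}
\label{Eq_Gradient}
|\nabla f(e)|\leq A\,\rho(u)\qquad\text{for every edge $e$ and each endpoint $u$ of $e$.}
\end{equation}

Next, we divide the vertices into rooted trees. Let $T_j$ be the set of vertices $u$ for which $j$ is the least index that attains the maximum in $\rho(u)$. For $u\in T_j$ with $u\neq c_j$, choose a neighbor $u'$ with $d(u',c_j)=d(u,c_j)-1$. We claim that $u'\in T_j$. Indeed, for every index $i$,
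\[
w_i\,2^{-d(u',c_i)}\;\leq\;2w_i\,2^{-d(u,c_i)}\;\leq\;2w_j\,2^{-d(u,c_j)}\;=\;w_j\,2^{-d(u',c_j)}\;,
\]
and the second inequality is strict if $i<j$. Calling $u'$ the parent of $u$, we turn each non-empty $T_j$ into a tree with root $c_j$. A vertex $u\in T_j$ has depth $t(u)=d(u,c_j)$, and
\begin{equation}
\label{Eq_Decay}
\rho(u)=w_j\,2^{-t(u)}\;.
\end{equation}

These trees may be arbitrarily deep, so we cut them into pieces. For each non-empty $T_j$, put
\[
\sigma_j=\Big(\sum_{u\in T_j}s(u)^n\Big)^{1/n}\;.
\]
We call $y\in T_j$ \emph{large} if $y=c_j$ or $s(y)>\sigma_j/(t(y)+1)^2$. By the definition of $\sigma_j$, there are at most $(t+1)^{2n}$ large vertices of depth $t$ in $T_j$. For a large vertex $y\in T_j$, let $P(y)$ be the set of all $u\in T_j$ for which $y$ is the first large vertex on the tree path from $u$ to the root; in particular, $y\in P(y)$. The sets $P(y)$ form our partition $\mathcal P$. For $P=P(y)\subset T_j$, we set
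\[
w_P=w_j\,2^{-t(y)}\qquad\text{and}\qquad R_P=4\sigma_j\;.
\]

On the tree path from $u\in P(y)$ to $y$, the vertices other than $y$ are not large and have distinct positive depths. The sum of $s$ along this path is therefore at most
\[
s(y)+\sigma_j\sum_{t\geq 1}(t+1)^{-2}\;\leq\;2\sigma_j\;.
\]
Joining two such paths at $y$ gives (1).

For (2), let $C=4^{n-1}\sum_{t\geq 0}(t+1)^{2n}2^{-t}$. Summing over the non-empty trees and applying H\"older's inequality, we get
\[
\sum_{P\in\mathcal P}w_PR_P^{\,n-1}\;\leq\;C\sum_j w_j\,\sigma_j^{n-1}\;\leq\;C\Big(\sum_j w_j^n\Big)^{1/n}\Big(\sum_u s(u)^n\Big)^{(n-1)/n}\;.
\]
This is finite by \eqref{Eq_Weights}.

It remains to prove (3). Let $u\in P=P(y)$. Summing \eqref{Eq_Gradient} along the tree path from $y$ to $u$ and using \eqref{Eq_Decay}, we find
\[
|f(u)-f(y)|\leq A\,w_P\,(1+\tfrac12+\tfrac14+\cdots)=2A\,w_P\;.
\]
Now let $v$ be any vertex with $d(u,v)\leq k$. We have $\rho(u)\leq w_P$, and $\rho$ at most doubles along an edge, so \eqref{Eq_Gradient} gives
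\[
|f(v)-f(u)|\leq A\,w_P\,(1+2+\cdots+2^{k-1})\leq 2^kA\,w_P\;.
\]
Thus both $f(u)$ and $f(v)$ lie in the closed interval $I_P$ with center $f(y)$ and radius $(2+2^k)A\,w_P$.

Let $S$ be infinite and $k$-connected, and fix $u_0\in S$. Since $f$ is proper, there are $k$-chains $u_0,u_1,\ldots,u_m$ in $S$ for which $f(u_m)$ is arbitrarily large. The interval between $f(u_i)$ and $f(u_{i+1})$ is contained in $I_P$, where $P$ is the piece that contains $u_i$. Hence the intervals $I_P$ with $P\cap S\neq\emptyset$ cover $[f(u_0),\infty)$. Their total length is therefore infinite, which proves (3).
\end{proof}

\section{The Type of a Configuration}
\label{Sec_Main}
We now come to the criterion for the type. Recall that there is no restriction on the degrees of the contact graph or on the number of bodies through a point.

\begin{theorem}[Main Theorem]
\label{Thm_Main}
The contact graph of a configuration in $\R^n$ is $n$-parabolic. The contact graph of a configuration that fills a bounded domain in $\R^n$ is not $n$-parabolic.
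\end{theorem}

The first statement does not require the configuration to fill $\R^n$.

\begin{corollary}[Invariance of Type]
\label{Cor_Type}
The contact graph of a configuration that fills a bounded domain in $\R^n$ has no coarse embedding into the contact graph of a configuration in $\R^n$. In particular, a disk configuration in $\C$ and a disk configuration that fills $\disk$ cannot have isomorphic, or even quasi-isometric, contact graphs.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{Cor_Type}]
Combine Theorem \ref{Thm_Main} with Lemma \ref{Lem_Coarse}.
\end{proof}

\begin{corollary}[Triangulations]
\label{Cor_Triangulations}
The $1$-skeleton of a triangulation of an open disk is VEL-parabolic if and only if it is $2$-parabolic. Hence the circle packing type of such a triangulation is a quasi-isometry invariant.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{Cor_Triangulations}]
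By the theorems of He and Schramm \cite{HS93,HS95}, the graph is the contact graph of a circle packing that is locally finite in $\Omega=\C$ or in $\Omega=\disk$, and whose interstices in $\Omega$ are the triangles between three mutually tangent disks. Moreover, $\Omega=\C$ if and only if the graph is VEL-parabolic. This packing fills $\Omega$ with $k=1$, so Theorem \ref{Thm_Main} and Lemma \ref{Lem_Coarse} apply.
\end{proof}

We prove the two parts of Theorem \ref{Thm_Main} separately. The first one adapts the argument with widely spaced annuli from \cite{HS95}.

\begin{proposition}[Configurations in Euclidean Space]
\label{Prop_Euclidean}
The contact graph of a configuration in $\R^n$ carries a proper function $f$ with $E_1(f)<\infty$.
\end{proposition}
\begin{proof}
Choose radii $R_1=1$ and $R_{m+1}>2R_m$ so that every body that meets $B_{2R_m}(0)$ lies in the interior of $B_{R_{m+1}}(0)$. Then each body meets at most one of the annuli $A_m=\{R_m\leq|x|\leq 2R_m\}$. Let $\varphi(t)=\min\{1,\max\{0,t-1\}\}$ and
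\[
F(x)=\sum_{m\geq 1}\frac1m\,\varphi\Big(\frac{|x|}{R_m}\Big)\;.
\]
The function $F$ is continuous and tends to $\infty$ as $|x|\to\infty$. Hence $f(v)=\min_{K_v}F$ is proper. Put $\omega(v)=\max_{K_v}F-\min_{K_v}F$.

If $K_v$ meets no annulus, then $\omega(v)=0$. Suppose that $K_v$ contains a point $x\in A_m$, and let $\lambda_v=\min\{1,R_m/(2\kappa r_v)\}$. Only the $m$-th term of $F$ varies on $K_v$, so
\[
\omega(v)\;\leq\;\frac1m\min\Big\{1,\frac{2\kappa r_v}{R_m}\Big\}\;=\;\frac{2\kappa\,\lambda_vr_v}{m\,R_m}\;.
\]
By convexity, $x+\lambda_v(K_v-x)$ is a subset of $K_v$. It has diameter at most $R_m$, so it lies in $B_{3R_m}(0)$, and it contains a ball of radius $\lambda_vr_v$. For any family of pairwise disjoint bodies that meet $A_m$, a comparison of volumes now gives $\sum(\lambda_vr_v)^n\leq(3R_m)^n$. Consequently,
\begin{equation}
\label{Eq_Disjoint}
\sum_{v\in I}\omega(v)^n\;\leq\;(6\kappa)^n\sum_{m\geq 1}m^{-n}\;<\;\infty
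\end{equation}
for every set $I\subset V$ whose bodies are pairwise disjoint.

For an edge $e=uv$, evaluation of $F$ at a point of $K_u\cap K_v$ shows that $|\nabla f(e)|\leq\max\{\omega(u),\omega(v)\}$. Given a $1$-separated set of edges, choose from each edge an endpoint at which this maximum is attained. The chosen bodies are pairwise disjoint, so the bound \eqref{Eq_Disjoint} also holds for $E_1(f)$.
\end{proof}

For a packing in a bounded domain, the sum of the $n$-th powers of the diameters is finite. This is false for overlapping bodies, but it can be restored by merging bodies that are close to each other in the contact graph. For $Q\subset V$, write $X_Q=\bigcup_{v\in Q}K_v$.

\begin{lemma}[Cells]
\label{Lem_Cells}
Consider a configuration in a bounded domain $\Omega$. Then $V$ can be partitioned into finite sets $Q$, called \emph{cells}, such that $d(u,v)\leq 2$ for any two vertices in the same cell, and
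\[
\sum_Q(\diam X_Q)^n<\infty\;.
\]
\end{lemma}
\begin{proof}
If $r_v\geq\delta>0$, then $z_v$ lies in the compact set of points of $\Omega$ at distance at least $\delta$ from $\partial\Omega$. Hence there are only finitely many such $v$, and we can list $V$ in non-increasing order of $r_v$. As in Vitali's covering lemma, we select a body if it is disjoint from all bodies selected before. Let $I$ be the set of selected vertices. Since their bodies are disjoint and $\Omega$ is bounded,
\begin{equation}
\label{Eq_Vitali}
\sum_{i\in I}r_i^n<\infty\;.
\end{equation}
For each $v\in V$, choose $\pi(v)\in I$ with $K_v\cap K_{\pi(v)}\neq\emptyset$ and $r_v\leq r_{\pi(v)}$. Each fiber $\pi^{-1}(i)$ consists of $i$ and some of its neighbors, so it is finite and any two of its elements have distance at most $2$. In view of \eqref{Eq_Vitali}, it suffices to divide $\pi^{-1}(i)$ into cells with $\sum(\diam X_Q)^n\leq Cr_i^n$. Here and below, $C$ denotes constants that depend only on $n$ and $\kappa$.

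The vertices $v\in\pi^{-1}(i)$ with $K_v\subset K_i$ form one cell, for which $\diam X_Q\leq 2\kappa r_i$. For every other $v\in\pi^{-1}(i)$, the connected set $K_v$ meets both $K_i$ and its complement, so we can choose a point $x_v\in K_v\cap\partial K_i$. For $m\geq 0$, put $t_m=2^{-m}r_i$ and divide $\R^n$ into half-open cubes of side $t_m$. Those $v$ for which $t_{m+1}<r_v\leq t_m$ and $x_v$ lies in a given one of these cubes form a cell of \emph{level} $m$, provided that there are any. Such a cell satisfies
\[
\diam X_Q\leq(\sqrt n+4\kappa)\,t_m\;.
\]

To count these cells, assume that $z_i=0$ and put $\eta=\sqrt n\,2^{-m}$. The cubes in question meet $\partial K_i$, so they lie within distance $\eta r_i$ of $\partial K_i$. Since $K_i$ is convex and contains $B_{r_i}(0)$, we have
\[
K_i+B_{\eta r_i}(0)\subset(1+\eta)K_i\qquad\text{and, if $\eta<1$,}\qquad(1-\eta)K_i+B_{\eta r_i}(0)\subset K_i\;.
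\]
Hence the cubes lie in $(1+\eta)K_i$ and, if $\eta<1$, avoid the interior of $(1-\eta)K_i$. Their total volume is at most
\[
\big((1+\eta)^n-\max\{0,1-\eta\}^n\big)\vol(K_i)\;\leq\;C\,2^{-m}r_i^n\;.
\]
Each of them has volume $t_m^n$, so the cells of level $m$ contribute at most $C\,2^{-m}r_i^n$ to $\sum(\diam X_Q)^n$. Summation over $m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
The first statement is Proposition \ref{Prop_Euclidean}. For the second, consider a configuration that fills a bounded domain $\Omega$ with constant $k$, and suppose that its contact graph $G$ is $n$-parabolic.

Let $H$ be the graph whose vertices are the cells from Lemma \ref{Lem_Cells}, two distinct cells $Q,Q'$ being adjacent if $X_Q\cap X_{Q'}\neq\emptyset$. It is locally finite because the cells are finite, and it is connected by Lemma \ref{Lem_Chains}. The map that sends each vertex of $G$ to its cell does not increase distances. Now choose one vertex in each cell. This defines a map $H\to G$ that does not decrease distances and sends adjacent cells to vertices at distance at most $5$. It is thus a coarse embedding, and $H$ is $n$-parabolic by Lemma \ref{Lem_Coarse}.

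Fix a vertex $o\in V$ and a unit vector $\xi$. Let $\Pi$ be the hyperplane through $z_o$ that is orthogonal to $\xi$, and put $Y=\Pi\cap B_{r_o}(z_o)$. For $y\in Y$, let $\ell_y$ be the half-open segment that starts at $y$ in the direction $\xi$ and ends at the first point of $\partial\Omega$. This segment meets infinitely many bodies. Otherwise, a final part of it would lie in a single interstice, which would not be relatively compact in $\Omega$. Hence
\[
S_y=\{Q:\;X_Q\cap\ell_y\neq\emptyset\}
\]
is an infinite set of vertices of $H$. It is $k$-connected, by Lemma \ref{Lem_Chains} applied to compact parts of $\ell_y$.

We apply Theorem \ref{Thm_Partition} to $H$ with $s(Q)=\diam X_Q$. For a piece $P$ of the resulting partition, let $Z_P$ be the union of the sets $X_Q$ with $Q\in P$. Adjacent cells correspond to intersecting sets, so property (1) gives $\diam Z_P\leq R_P$. The orthogonal projection of $Z_P$ to $\Pi$ is therefore contained in an $(n-1)$-dimensional cube $C_P\subset\Pi$ of side $R_P$. Consider the function
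\[
g=\sum_{P}w_P\,\chi_{C_P}
\]
on $\Pi$. By property (2), its integral $\sum_P w_PR_P^{\,n-1}$ is finite. On the other hand, if $y\in Y$ and $P\cap S_y\neq\emptyset$, then $y\in C_P$. Property (3) thus shows that $g(y)=\infty$ for all $y\in Y$. Since $Y$ has positive measure in $\Pi$, this is a contradiction.
\end{proof}

\end{document}
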